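\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Axially symmetric solutions for the H\'enon equation in $\R^N$:\\ the exact range of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the positive, fast decaying solutions of
$$-\Delta u=|x|^\al u^{\frac{N+2+2\al}{N-2}}\quad\hbox{in }\R^N,\qquad N\ge3,\ \al>0 .$$
We prove that a nonradial axially symmetric solution exists if and only if $\al\ne2$. The solutions we find lie on one continuum, which bifurcates from the radial solution at $\al=2$ and covers the half-line $\al>0$. For $0<\al<2$ they are maximal on the axis, where the problem is supercritical, and the a priori bound comes from a convexity property which is preserved along the continuum.
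\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}
This paper deals with the H\'enon problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=|x|^\al u^{p_\al}&\hbox{in }\R^N,\\
u>0&\hbox{in }\R^N,\\
u\in C^2(\R^N),\quad u=O(|x|^{2-N})&\hbox{as }|x|\to\infty,
\end{cases}
\end{equation}
with $N\ge3$, $\al>0$ and $p_\al=\frac{N+2+2\al}{N-2}$. It is invariant under rotations, under the dilations $u\mapsto\la^{\frac{N-2}2}u(\la x)$ and under the Kelvin transform $u\mapsto|x|^{2-N}u(x/|x|^2)$. Its solutions belong to $D^{1,2}(\R^N)$, and the radial ones are the dilations of
$$U_\al(x)=\big[(N+\al)(N-2)\big]^{\frac1{p_\al-1}}\big(1+|x|^{2+\al}\big)^{-\frac{N-2}{2+\al}} .$$
For $-2<\al\le0$ the equation has no other positive solutions in $D^{1,2}(\R^N)$, apart from translations when $\al=0$ (see \cite{CGS,CC}). For $\al>0$ the exponent is larger than the Sobolev one, and Gladiali, Grossi and Neves discovered that the symmetry can break.

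\begin{theorem}[{\cite[Theorem 1.6]{GGN}}]\label{tGGN}
Let $\al=2(k-1)$ with $k\ge2$ an integer. A continuum of nonradial $O(N-1)$-invariant solutions of \eqref{P} bifurcates from $(\al,U_\al)$. If $k$ is even, there is such a continuum for each of the groups $O(h)\times O(N-h)$, $1\le h\le[\frac N2]$.
\end{theorem}

For $\al=2$ and $N$ even they also found the explicit solutions
\begin{equation}\label{expl}
u(x)=\frac{(N^2-4)^{\frac{N-2}8}}{\big(1+|x|^4-2\gamma(|x'|^2-|x''|^2)+\gamma^2\big)^{\frac{N-2}4}},\qquad x',x''\in\R^{N/2},\quad \gamma\in\R .
\end{equation}
Theorem \ref{tGGN} does not tell which values of $\al$ are reached, and it was conjectured in \cite{GGN} that the continua stay at the even integers. Jiang and Xiong \cite{JX} disproved this by a local analysis near $2(k-1)$, for even $k>\frac{N-2}2$. The best result known to us is due to Le.

\begin{theorem}[\cite{Le}]\label{tLe}
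Problem \eqref{P} has a nonradial $O(N-1)\times O(1)$-invariant solution for every $\al>2$, and for every $\al<2$ sufficiently close to $2$.
\end{theorem}

The solutions for $\al>2$ are minimizers in a cone of functions which increase from the axis to the equator, where compactness is restored. Existence in the whole interval $(0,2)$ is left open in \cite{Le}, where a companion work is announced on concentrating solutions for $\al$ near $0$ and near some other special values. It is also proved in \cite{Le} that $\sup|x|^{\frac{N-2}2}u$ must diverge along nonradial solutions as $\al\to0$, and that for $\al=2$ and $N$ odd there is no nonradial solution close to $U_2$.

Our main result determines the exact range of existence in the axially symmetric class.

\begin{theorem}\label{main}
Let $N\ge3$ and $\al>0$. Problem \eqref{P} has a nonradial $O(N-1)$-invariant solution if and only if $\al\neq2$.
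\end{theorem}

In view of \eqref{expl}, when $N$ is even nonradial solutions exist for {\em every} $\al>0$. The existence part of Theorem \ref{main} is the case $h=1$ of the following global form of Theorem \ref{tGGN} for $k=2$. Connectedness refers to the norm $\sup(1+|x|)^{N-2}|u|$.

\begin{theorem}\label{branch}
Let $1\le h<\frac N2$. There is a connected set of pairs $(\al,u)$, with $u$ an $O(h)\times O(N-h)$-invariant solution of \eqref{P}, whose only radial element is $(2,U_2)$ and on which $\al$ takes all the values
\begin{equation}\label{range}
\frac{2(h-1)}{N-h-1}<\al<\frac{2(N-h-1)}{h-1}\qquad(0<\al<\infty\ \hbox{ if }h=1).
\end{equation}
On each sphere $|x|=r$ these solutions attain their maximum on $\R^h\times\{0\}$ if $\al<2$, and on $\{0\}\times\R^{N-h}$ if $\al>2$.
\end{theorem}

\begin{corollary}\label{mult}
For $\al\neq2$ problem \eqref{P} has at least $\big\lceil\frac{(N-2)\min\{\al,2\}}{2+\al}\big\rceil$ nonradial solutions, no two of which are related by rotations and dilations.
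\end{corollary}

The nonexistence part follows from a classification at $\al=2$, which covers all the symmetries in Theorem \ref{tGGN} and needs no closeness to $U_2$.

\begin{theorem}\label{rigid}
Let $\al=2$, $\frac N2\le n\le N-1$, and let $u$ be a solution of \eqref{P} which is radial in the first $n$ variables. If $n>\frac N2$, then $u$ is radial. If $n=\frac N2$, then $u$ is a dilation of one of the functions \eqref{expl}.
\end{theorem}

Thus the existence of nonradial solutions of \eqref{P} remains undecided in one case only, namely $\al=2$ and $N$ odd. There Theorem \ref{rigid} leaves room for solutions with less symmetry, which we can neither construct nor exclude. We do not claim that \eqref{range} is optimal for $h\ge2$.

Let us describe the proofs. Theorem \ref{rigid} comes from a Pohozaev type identity, built on spherical harmonics of degree two. The same identity keeps each half of the continuum on one side of $\al=2$. The two halves are distinguished by their angular monotonicity; monotonicity and Kelvin invariance were used to separate global branches in \cite{BCG}. The half with $\al>2$ is the easy one, since in the range \eqref{range} it is subcritical with respect to the codimension of the set of maxima. For $h=1$ it gives again the range of \cite{Le}, and the role of the upper bound in \eqref{range} for compactness was noticed in \cite{GG}.

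The half with $\al<2$ is supercritical in spite of symmetry and monotonicity, so that a blow-up argument gives no contradiction. We estimate only those solutions which satisfy a convexity condition, and we show that this condition cannot be lost along the continuum. The scheme is the continuity method of Caffarelli and Friedman \cite{CF} and Korevaar and Lewis \cite{KL}, which was applied on a connected branch of solutions in \cite{GMS}. The new point is the choice of the condition. It is a weakened form, depending on the direction, of the convexity of $u^{-2/(N-2)}$ in the variables $(|x|^2,|x'|)$, $x'\in\R^{N-h}$. It is preserved for all $\al<2$, and it would force a singularity stronger than the equation allows if the solutions were unbounded.

Section \ref{s2} contains the integral identity and the proof of Theorem \ref{rigid}. The functional setting is introduced in Section \ref{s3}, the convexity property in Section \ref{s4} and the a priori estimates in Section \ref{s5}. The existence results are proved in Section \ref{s6}. Some elementary computations are postponed to the Appendix.

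\section{An integral identity and the case $\al=2$}\label{s2}
We write throughout
$$p=p_\al,\qquad b=N-2,\qquad \kappa=\frac{b^2}4,\qquad m=1+\frac\al2,\qquad M=\R\times S^{N-1}.$$
If $u$ solves \eqref{P}, then $w(t,\omega)=e^{bt/2}u(e^t\omega)$ is a smooth solution of
\begin{equation}\label{cyl}
-\Delta w+\kappa w=w^p\quad\hbox{in }M,\qquad w+|\nabla w|=O(e^{-b|t|/2}).
\end{equation}
The Kelvin transform corresponds to $t\mapsto-t$. We denote by $\nabla_Sw$ the gradient in $\omega$. For any vector field $Z$ on $M$,
\begin{equation}\label{poho}
{\rm div}\big((Z\cdot\nabla w)\nabla w-\mathcal EZ\big)=\nabla Z(\nabla w,\nabla w)-\mathcal E\,{\rm div}Z,
\end{equation}
where $\mathcal E=\frac12(|\nabla w|^2+\kappa w^2)-\frac{w^{p+1}}{p+1}$.

\begin{proposition}\label{pKW}
Let $A$ be a symmetric traceless matrix and $Y(x)=Ax\cdot x$. Every solution of \eqref{P} satisfies
\begin{equation}\label{KW}
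\int_M\cosh2t\,\big(A\nabla_Sw\cdot\nabla_Sw+Y(\omega)|\nabla_Sw|^2\big)=\frac{2-\al}{p+1}\int_M\cosh 2t\;Y(\omega)\,w^{p+1}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\mathcal A=A\nabla_Sw\cdot\nabla_Sw+Y|\nabla_Sw|^2$, $\psi=Y\cosh2t$ and
$$Z=-Y\sinh2t\,\partial_t+\tfrac12\cosh2t\,\nabla_SY .$$
The Hessian of $Y$ on the sphere is the restriction of $2(A-Y\,{\rm Id})$, and $\Delta_SY=-2NY$. Hence
$$\nabla Z(\nabla w,\nabla w)=\mathcal A\cosh2t-2\psi|\nabla w|^2,\qquad{\rm div}Z=-(N+2)\psi,\qquad\Delta\psi=-2b\psi .$$
On $\{|t|<L\}$ we integrate \eqref{poho}, and we test \eqref{cyl} with $\psi w$. Up to boundary terms we get
\begin{align*}
\int\mathcal A\cosh2t&=\int\psi\Big(-\frac b2|\nabla w|^2-\frac{N+2}2\kappa w^2+\frac{N+2}{p+1}w^{p+1}\Big),\\
\int\psi|\nabla w|^2&=\int\psi\big(w^{p+1}-(\kappa+b)w^2\big).
\end{align*}
When the second equality is inserted in the first, the terms in $w^2$ cancel. The coefficient of $\psi w^{p+1}$ becomes $\frac{N+2}{p+1}-\frac b2=\frac{2-\al}{p+1}$.

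It remains to let $L\to\infty$. Since $u$ and its Kelvin transform are $C^2$ at the origin, at each end of $M$ we have
$$w=e^{-b|t|/2}\big(c_0+e^{-|t|}c_1\cdot\omega+O(e^{-2|t|})\big),$$
and this expansion can be differentiated once. So both integrals in \eqref{KW} converge absolutely. Each boundary term is $O(e^{2L})$ times the integral on $S^{N-1}$ of one of
$$Yw^2,\quad Yww_t,\quad Yw_t^2,\quad Y|\nabla_Sw|^2,\quad Yw^{p+1},\quad w_t\nabla_SY\cdot\nabla_Sw .$$
These integrals are $O(e^{-(b+2)L})$, because $Y$ is orthogonal to the spherical harmonics of degree $0$ and $1$.
\end{proof}

From now on $x=(x',x'')\in\R^n\times\R^{N-n}$ with $1\le n\le N-1$, $\Pi$ is the projection on the first factor, and
$$y=\frac{|x'|}{|x|}=\sin\theta,\qquad A=\frac nN\,{\rm Id}-\Pi,\qquad Y(x)=\frac nN|x|^2-|x'|^2 .$$

\begin{proof}[Proof of Theorem \ref{rigid}]
Consider a point where $x'$, $x''$ and $\nabla_Sw$ do not vanish, and let $e=(x',0)/|x'|$. The vectors $\omega$ and $\nu=\nabla_Sw/|\nabla_Sw|$ are orthonormal, and by symmetry $\Pi\omega$ and $\Pi\nu$ are parallel to $e$. Therefore
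\begin{equation}\label{bessel}
\mathcal A=\Big(\frac{2n}N-(e\cdot\omega)^2-(e\cdot\nu)^2\Big)|\nabla_Sw|^2\ge\frac{2n-N}N|\nabla_Sw|^2,
\end{equation}
with equality if and only if $\nu$ lies in the plane spanned by $(x',0)$ and $(0,x'')$. For $\al=2$ the right-hand side of \eqref{KW} is zero. If $n>\frac N2$ we get $\nabla_Sw\equiv0$.

If $n=\frac N2$, equality holds in \eqref{bessel}, so that $u$ is radial in $x''$ as well. As in \cite{PS,GGN}, we write $u(x)=V(X)$, where $X=(X',X_{n+1})\in\R^{n+1}$, $|X'|=2|x'||x''|$ and $X_{n+1}=|x'|^2-|x''|^2$. Then $|X|=|x|^2$ and $\Delta u=4|x|^2\Delta V$. So $V$ is a bounded positive solution of $-4\Delta V=V^{\frac{n+3}{n-1}}$ in $\R^{n+1}\setminus\{0\}$, hence in $\R^{n+1}$. By \cite{CGS} it is a standard bubble, whose center lies on the axis $X'=0$. This gives \eqref{expl} up to a dilation.
\end{proof}

For $O(n)\times O(N-n)$-invariant solutions equality holds in \eqref{bessel}. Hence, for all $n$ and $\al$, they satisfy
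\begin{equation}\label{KW2}
\frac{2n-N}N\int_M\cosh2t\,|\nabla_Sw|^2=\frac{2-\al}{p+1}\int_M\cosh2t\,\Big(\frac nN-y^2\Big)w^{p+1}.
\end{equation}

\section{Symmetric and monotone solutions}\label{s3}
We fix $n\neq\frac N2$. Let $E$ be the Banach space of continuous functions on $\R^N$ which are invariant under $O(n)\times O(N-n)$ and under the Kelvin transform, with the norm $\max_{\overline B_1}|u|$. This norm is equivalent to $\sup(1+|x|)^{N-2}|u|$. Let $E_+$ be the open subset of positive functions. The map
$$T(\al,u)=(-\Delta)^{-1}\big(|x|^\al|u|^{p_\al}\big)$$
takes values in $E$. It is smooth on $(0,\infty)\times E_+$, and it is compact for $\al$ in compact subsets of $(0,\infty)$. We denote by $\Sigma$ the set of $(\al,u)\in(0,\infty)\times E_+$ with $u=T(\al,u)$, that is, the set of solutions of \eqref{P} in $E$. Its radial elements are the pairs $(\al,U_\al)$.

For $(\al,u)\in\Sigma$ the function $w=w(t,y)$ is even in $t$, and
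\begin{equation}\label{lap}
\Delta w=w_{tt}+(1-y^2)w_{yy}+\Big(\frac{n-1}y-(N-1)y\Big)w_y .
\end{equation}
Since $\kappa>0$ and $w\to0$ at both ends, the moving plane method in the variable $t$ applies to \eqref{cyl} for any $p>1$ (compare \cite{CW,Le}). It can only stop at a plane of symmetry of $w$, and so
\begin{equation}\label{wt}
w_t<0\quad\hbox{for }t>0 .
\end{equation}
We shall use twice the following fact. If $-\Delta+\kappa+W-pw^{p-1}$ has a positive solution in an open subset of $M$, then its quadratic form is nonnegative there. Evaluating it on $w\chi$ and using \eqref{cyl}, we get
\begin{equation}\label{stab}
(p-1)\int_Mw^{p+1}\chi^2\le\int_M\big(|\nabla\chi|^2+W\chi^2\big)w^2
\end{equation}
for every Lipschitz $\chi$ with compact support in that set.

\begin{lemma}\label{compact}
Let $(\al_j,u_j)\in\Sigma$, $\al_j\to\al>0$ and $\sup_j\|w_j\|_\infty<\infty$. Then a subsequence converges in $\Sigma$.
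\end{lemma}

\begin{proof}
By \eqref{wt}, inequality \eqref{stab} holds in $\{t>0\}$ with $W=0$. Take $\chi(t)$ supported in $(0,3L)$, equal to $1$ on $[L,2L]$, with $|\chi'|\le2/L$. We obtain $\int_{S^{N-1}}w_j^{p_j+1}(2L,\cdot)\le CL^{-2}$, where $p_j=p_{\al_j}$. By the Harnack inequality, $w_j\to0$ as $|t|\to\infty$ uniformly in $j$. The maximum principle then gives $w_j\le C_\gamma e^{-\gamma|t|}$ for every $\gamma<b/2$. Choose $\gamma$ with $\gamma p_\al>b/2$. Comparison with the decaying solution of $-z''+\kappa z=Ce^{-\gamma p_j|t|}$ gives $w_j\le Ce^{-b|t|/2}$. So $u_j$ is bounded in $E$, and a subsequence converges because $T$ is compact. The limit is not zero, since $\max w_j^{p_j-1}\ge\kappa$. Hence it is positive.
\end{proof}

Next we regard $u$ as a function of $\rho=|x|^2$ and $s=|x'|^2$. By Whitney's theorem on even functions \cite{W}, it is smooth on $\{0\le s\le\rho,\ \rho>0\}$. In particular $w$ is smooth on $\R\times[0,1]$. The Laplacian of $\R^n\times\R^{N-n}$ becomes
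$$\Delta_{n,N}=4\rho\,\partial_\rho^2+8s\,\partial_\rho\partial_s+4s\,\partial_s^2+2N\partial_\rho+2n\,\partial_s,$$
so that
\begin{equation}\label{comm}
\partial_s\Delta_{n,N}=\Delta_{n+2,N+4}\,\partial_s,\qquad\partial_\rho\Delta_{n,N}=\Delta_{n,N+2}\,\partial_\rho .
\end{equation}
Accordingly we view $u_s$ as a function on $\R^{n+2}\times\R^{N-n+2}$, and $u_\rho$ as a function on $\R^n\times\R^{N-n+2}$. Let $K=\{0\le s\le\rho\le1\}$.

\begin{lemma}\label{reg}
Let $(\al,u)\in\Sigma$. Then $\phi=u_s$ is a Kelvin invariant $C^2$ solution of
\begin{equation}\label{phi}
-\Delta\phi=p|x|^\al u^{p-1}\phi\quad\hbox{in }\R^{N+4}.
\end{equation}
The functions
$$u_\rho,\quad u_s,\quad u_{\rho s},\quad u_{ss},\quad u_{\rho\rho}+\frac{\al\,u(0)^p}{4(N+\al)}\,\rho^{\frac\al2-1}$$
belong to $C(K)$, and in this space they depend continuously on $(\al,u)\in\Sigma$.
\end{lemma}

\begin{proof}
An even $C^2$ function satisfies $\frac1rF'(r)=\int_0^1F''(\tau r)\,d\tau$. Hence, for $F$ radial in $x'$ and in $x''$, in any dimension,
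\begin{equation}\label{c2}
\|F_\rho\|_{C(K)}+\|F_s\|_{C(K)}\le C\|F\|_{C^2(\overline B_1)} .
\end{equation}
In particular $u_s$ and $u_\rho$ are continuous on $K$. By \eqref{comm}, away from the origin $\phi$ solves \eqref{phi}, and $\psi=u_\rho+\frac{u(0)^p}{2(N+\al)}|x|^\al$ solves
$$-\Delta\psi=p|x|^\al u^{p-1}u_\rho+\frac\al2|x|^{\al-2}\big(u^p-u(0)^p\big)\quad\hbox{in }\R^{N+2}.$$
As $\nabla u(0)=0$, the last term is $O(|x|^\al)$ and its gradient is $O(|x|^{\al-1})$, so it is H\"older continuous. The singularities at the origin are removable. The $W^{2,q}$ and Schauder estimates bound $u$, $\phi$ and $\psi$ in $C^{2,\gamma}(\overline B_1)$ for some $\gamma>0$, locally uniformly on $\Sigma$. So they depend continuously on $(\al,u)$ in $C^2(\overline B_1)$, and we apply \eqref{c2} to each of them. Finally
\begin{equation}\label{wy}
w_y=2y\,|x|^{\frac{N+2}2}\phi
\end{equation}
is even in $t$, which means that $\phi$ is Kelvin invariant in $\R^{N+4}$.
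\end{proof}

We shall work in the set
$$\cS=\{(\al,u)\in\Sigma:\ u_s\le0,\ u_s\not\equiv0\}.$$
Put $\varphi_\al=(1+|x|^{2+\al})^{-\frac{N+2}{2+\al}}$. A direct computation gives
\begin{equation}\label{eig}
-\Delta\varphi_\al=\Lambda(\al)\,p|x|^\al U_\al^{p-1}\varphi_\al\ \hbox{ in }\R^{N+4},\qquad
\Lambda(\al)=1-\frac{2(\al-2)(N+2+\al)}{(N+2+2\al)(N+\al)} .
\end{equation}

\begin{lemma}\label{mono}
\begin{itemize}
\item[i)] If $(\al_j,u_j)\in\Sigma$ are nonradial and tend to $(2,U_2)$, then $\phi_j/\|\phi_j\|_\infty\to\pm\varphi_2$ in $C^2_{loc}(\R^{N+4})$ along a subsequence.
\item[ii)] On $\cS$ we have $u_s<0$ everywhere. The set $\cS$ is open in $\Sigma$, and its closure in $\Sigma$ is contained in $\cS\cup\{(2,U_2)\}$.
\item[iii)] On $\cS$ we have $(2n-N)(2-\al)>0$. Conversely, a nonradial element of $\Sigma$ which satisfies this inequality and is close enough to $(2,U_2)$ belongs to $\cS$.
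\end{itemize}
\end{lemma}

\begin{proof}
Suppose that nonradial solutions $(\al_j,u_j)$ tend to $(\al,U_\al)$. By Kelvin invariance $|\phi_j|$ attains its maximum in $\overline B_1$. So a subsequence of $\phi_j/\|\phi_j\|_\infty$ converges in $C^2_{loc}$ to a Kelvin invariant solution $\phi\not\equiv0$ of \eqref{phi} with $u=U_\al$. The quotient $\phi/\varphi_\al$ attains its maximum. If $\al=2$, it is constant by \eqref{eig} and the strong maximum principle, which proves i). If $\al$ is arbitrary and $\phi\le0$, testing with $\varphi_\al$ gives $\Lambda(\al)=1$, that is $\al=2$. This proves the claim on the closure. The rest of ii) follows from the strong maximum principle for \eqref{phi} and from Lemma \ref{reg}.

The function $\frac nN-y^2$ has zero mean on the sphere and decreases in $y$. So the last integral in \eqref{KW2} is positive if $u_s<0$, and negative if $u_s>0$. By i), one of these two cases occurs for every nonradial solution near $(2,U_2)$. This proves iii).
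\end{proof}

\section{A convexity property}\label{s4}
In this section $n>\frac N2$, so that $0<\al<2$ and $1<m<2$ on $\cS$. For $(\al,u)\in\cS$ we set $v=-\frac2b\log w$, extended evenly to $y\in[-1,1]$. Then
\begin{equation}\label{veq}
\Delta v-\frac b2|\nabla v|^2+\frac b2=\frac2b\,e^{-2mv},
\end{equation}
and by \eqref{wy}
\begin{equation}\label{vy}
v_y>0\quad\hbox{for }0<y\le1,\qquad v_{yy}(t,0)>0 .
\end{equation}

\subsection{Statement of the property}
We need an auxiliary function $H(\tau,q)$ on $\R^2$. Let $\eps=\al/5$ and, for $0\le\zeta\le1$,
$$f=\eps\zeta+\eps^2\zeta^2,\qquad g=\tfrac12\eps\zeta^2+\tfrac23\eps^2\zeta^3,\qquad a=f-g,\qquad d=2g-\zeta f .$$
If $|q|\le|\tau|$ we put $\la=q$ and $\mu=\tau$. If $|q|>|\tau|$ we define $\la$, with $|\la|>|\tau|$, and $\mu$ by
\begin{equation}\label{param}
q=\la\,(1-a(\zeta)),\qquad\mu=\tau\,(1+f(\zeta)),\qquad\zeta=1-\frac{\tau^2}{\la^2}.
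\end{equation}
In both cases we set
$$H(\tau,q)=\la q-\mu\tau .$$
The next lemma is proved in the Appendix. We write $D^2H[\,\cdot\,]$ for the Hessian quadratic form.

\begin{lemma}\label{lH}
Let $0<\al<2$.
\begin{itemize}
\item[i)] $H$ is well defined, even in each variable, homogeneous of degree $2$ and continuous in $(\al,\tau,q)$. It is $C^1$, it is smooth where $|q|\ne|\tau|$, and $H_q=2\la$, $H_\tau=-2\mu$.
\item[ii)] $0\le H-(q^2-\tau^2)\le C(|q|-|\tau|)^2$, and $H\le m_*q^2$ with $m_*=\frac1{1-a(1)}$. The ratio $m_*/m$ is continuous and less than $1$ for $\al\in(0,2]$.
\item[iii)] $D^2H[(\la,\mu)]+2H\le0$ where $|q|>|\tau|$.
\item[iv)] For $0\le\zeta\le1$ we have $g^2\le2d$, $\ g^2+2d\le\zeta f^2$ and $\ 1<m(1-a)<2-\frac\zeta2$.
\end{itemize}
\end{lemma}

For a point $(t,y)$ and a direction $(\tau,\sigma)\in\R^2$ we define
\begin{equation}\label{Phi}
\Phi(t,y;\tau,\sigma)=(v_{tt}+yv_y)\tau^2+2v_{ty}\tau\sigma+v_{yy}\sigma^2+H(\tau,v_t\tau+v_y\sigma).
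\end{equation}
We write $\Phi>0$ if this is positive for all $(t,y)\in\R\times[0,1]$ and all $(\tau,\sigma)\ne0$, and similarly $\Phi\ge0$. Note that $\Phi$ is unchanged by $(t,\tau)\mapsto(-t,-\tau)$ and by $(y,\sigma)\mapsto(-y,-\sigma)$. The aim of this section is the following result.

\begin{proposition}\label{clopen}
The set $\cG=\{(\al,u)\in\cS:\Phi>0\}$ is open and closed in $\cS$. It contains all the elements of $\cS$ which are close enough to $(2,U_2)$.
\end{proposition}

\subsection{Homogeneous coordinates}
We introduce the variables
$$(\xi_+,\xi_-,z)=R\,(e^t,e^{-t},y),\qquad R>0,$$
and we set $\ell=v+\log R$. With $\partial_\pm=\partial/\partial\xi_\pm$, let
$$\cB=\partial_z^2+\frac{n-1}z\partial_z-4\partial_+\partial_-,\qquad\langle DF,DG\rangle=F_zG_z-2(F_+G_-+F_-G_+).$$
In the coordinates $(R,t,z)$ we have $2\xi_\pm\partial_\pm=R\partial_R\pm\partial_t$. Hence, at $R=1$,
\begin{equation}\label{BR}
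\cB=\partial_t^2+\partial_z^2+\frac{n-1}z\partial_z-(R\partial_R)^2,\qquad\langle DF,DG\rangle=F_tG_t+F_zG_z-F_RG_R .
\end{equation}
Here $R\ell_R=1-yv_y$, and $RF_R=kF-yF_y$ if $F$ is homogeneous of degree $k$. By \eqref{lap}, $R^2\cB\ell=\Delta v+byv_y$, while $R^2\langle D\ell,D\ell\rangle=|\nabla v|^2+2yv_y-1$. So \eqref{veq} becomes
\begin{equation}\label{leq}
\cB\ell-\frac b2\langle D\ell,D\ell\rangle=\cN:=\frac2bR^{-2}e^{-2mv}.
\end{equation}
We denote by $\cL=\cB-b\langle D\ell,D\,\cdot\,\rangle$ the linearization of the left-hand side.

Let a dot denote the derivative along a {\em constant} vector of the space $(\xi_+,\xi_-,z)$. The functions
$$\tau=\dot t,\qquad\la=-\frac{\dot R}R,\qquad\sigma=\dot y=\frac{\dot z}R+\la y,\qquad q=\dot v=v_t\tau+v_y\sigma$$
are homogeneous of degree $-1$. (The vector will be chosen so that this $\la$ agrees with the one in \eqref{param} at the relevant point.) From $\pm\tau-\la=\dot\xi_\pm/\xi_\pm$ we get
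\begin{equation}\label{rules}
\begin{gathered}
\tau_t=\la,\qquad\la_t=\tau,\qquad\tau_z=\la_z=0,\qquad\cB\tau=\cB\la=0,\\
\dot\tau=2\la\tau,\qquad\dot\la=\la^2+\tau^2,\qquad\dot\sigma=2\la\sigma+y\tau^2 .
\end{gathered}
\end{equation}
Since $\dot\ell=q-\la$, it follows that
\begin{equation}\label{F}
\Phi(t,y;\tau,\sigma)=\ddot v-2\la q+H(\tau,q)=\ddot\ell+G(\tau,\la,q),
\end{equation}
where $G(\tau,\la,q)=\tau^2+\la^2-2\la q+H(\tau,q)$.

\begin{lemma}\label{strict}
Let $(\al,u)\in\cS$. If $\Phi\ge0$, then $\Phi>0$.
\end{lemma}

\begin{proof}
Suppose that $\Phi(t_0,y_0;\tau_0,\sigma_0)=0$ with $0\le y_0\le1$ and $(\tau_0,\sigma_0)\ne0$, and let $q_0=v_t\tau_0+v_y\sigma_0$. If $y_0=0$, then $v_y=v_{ty}=0<v_{yy}$, and minimality forces $\sigma_0=0$. Together with \eqref{vy}, this shows that $(\tau_0,q_0)\ne0$ in all cases.

Let $P_0$ be the point $R=1$, $t=t_0$, $y=y_0$. We choose the constant vector so that at $P_0$
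$$\tau=\tau_0,\qquad\sigma=\sigma_0,\qquad\la=\tfrac12H_q(\tau_0,q_0).$$
We also set, at $P_0$,
$$\mu=-\tfrac12H_\tau(\tau_0,q_0),\qquad\eta=yv_y\ge0,\qquad\nu=\dot z/y .$$
If $y_0=0$, then $\dot z=0$ and all the functions below are even in $z$, so that $z^{-1}\partial_z$ means $\partial_z^2$ at $P_0$. In this case the terms containing $\nu$ are to be omitted. Let $F$ be the function of $(\xi_+,\xi_-,z)$ given by \eqref{F}. It is nonnegative, homogeneous of degree $-2$, and vanishes at $P_0$. We show that $\cL F(P_0)$ is both nonnegative and negative.

\smallskip
{\em Step 1: first derivatives.} Since $(\tau_0,\sigma_0)$ minimizes $\Phi(t_0,y_0;\cdot)$, at $P_0$ we have
$$(v_{tt}+yv_y)\tau+v_{ty}\sigma+\la v_t=\mu,\qquad v_{ty}\tau+v_{yy}\sigma+\la v_y=0 .$$
As $\sigma_t=y\tau$ and $\sigma_z=\la$ at $R=1$, these relations say that
\begin{equation}\label{dq}
q_t=\mu,\qquad q_z=0\qquad\hbox{at }P_0 .
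\end{equation}
If $|q_0|\ne|\tau_0|$, then $F$ is smooth near $P_0$. If $|q_0|=|\tau_0|$, then $\la=q$ and $\mu=\tau$ at $P_0$, and by \eqref{dq} the function $q^2-\tau^2$ vanishes at $P_0$ together with its gradient. In this case we replace $H$ by $q^2-\tau^2$ in the definition of $F$. By Lemma \ref{lH} ii), the new $F$ is smooth and is bounded below by $-C\,{\rm dist}(\cdot,P_0)^4$, which is enough for the next step.

\smallskip
{\em Step 2: $\cL F(P_0)\ge0$.} We regard $F$ as a function of $(t,y)$ on $R=1$ and we use \eqref{BR}. At $P_0$ we have $F=F_t=0$ and $F_{tt}\ge0$. Moreover $F_y=0\le F_{yy}$ if $y_0<1$, and $F_y\le0$ if $y_0=1$. The claim follows, because
$$\cL F(P_0)=\begin{cases}F_{tt}+nF_{yy}&\hbox{if }y_0=0,\\ F_{tt}+(1-y_0^2)F_{yy}&\hbox{if }0<y_0<1,\\ F_{tt}-(N-n+4)F_y&\hbox{if }y_0=1.\end{cases}$$

{\em Step 3: computation of $\cL F(P_0)$.} From now on everything is evaluated at $P_0$. By \eqref{rules} and \eqref{dq}, the triple $(\tau,\la,q)$ has $z$-derivative $0$, $t$-derivative $(\la,\tau,\mu)$ and $R$-derivative $-(\tau,\la,q)$. In particular $\dot\ell_z=0$. Differentiating \eqref{leq} twice we get
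$$\cL\ddot\ell=b\langle D\dot\ell,D\dot\ell\rangle-2(n-1)\frac{\dot z^2}{z^3}\ell_z+\ddot\cN
=b\big[(\mu-\tau)^2-(\la-q)^2\big]-2(n-1)\frac{\eta\nu^2}{y^2}+\ddot\cN .$$
Next we apply the chain rule to $G$. We have $G_q=0$, $G_\tau=2(\tau-\mu)$, $G_\la=2(\la-q)$ and
$$\cL\tau=-b\big(v_t\la+(1-\eta)\tau\big),\qquad\cL\la=-b\big(v_t\tau+(1-\eta)\la\big).$$
By homogeneity $D^2G[(\tau,\la,q)]=2G$, and $H=\la q-\mu\tau$. So the second order part of the chain rule is
$$D^2G[(\la,\tau,\mu)]-D^2G[(\tau,\la,q)]=D^2H[(\la,\mu)]+2H .$$
Altogether
\begin{equation}\label{LF}
\cL F=b\,I-2(n-1)\frac{\eta\nu^2}{y^2}+\big(D^2H[(\la,\mu)]+2H\big)+\ddot\cN,
\end{equation}
where
\begin{align*}
I={}&(\mu-\tau)^2-(\la-q)^2+2(\mu-\tau)\big(v_t\la+(1-\eta)\tau\big)\\
&-2(\la-q)\big(v_t\tau+(1-\eta)\la\big).
\end{align*}
Finally $\ddot\cN/\cN=4(\la-mq)^2+2(\la^2+\tau^2)-2m\ddot v$, and $F=0$ gives $\ddot v=\la q+\mu\tau$. Hence
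\begin{equation}\label{Ndd}
\frac{\ddot\cN}{2\cN}=(mq-\la)(2mq-3\la)+\tau(\tau-m\mu).
\end{equation}

{\em Step 4: $\cL F(P_0)<0$.} Let first $|q|\le|\tau|$. Then $\la=q$, $\mu=\tau\neq0$ and $H=q^2-\tau^2$. The first and third terms in \eqref{LF} vanish, the second is nonpositive, and
$$\frac{\ddot\cN}{2\cN}=(m-1)\big((2m-3)q^2-\tau^2\big)<0$$
because $1<m<2$.

Let now $|q|>|\tau|$. Multiplying $(\tau_0,\sigma_0)$ by a constant, we may assume $\la=1$. Then
$$q=1-a,\qquad\mu=\tau(1+f),\qquad\tau^2=1-\zeta,\qquad v_t\tau=q-v_y\sigma=1-a-\eta(1+\nu).$$
Therefore
\begin{align*}
I&=(1-\zeta)f^2-a^2+2g\,v_t\tau+2(1-\eta)(g-\zeta f)\\
&=g^2+2d-\zeta f^2-2\eta(d+g\nu).
\end{align*}
Since $2(n-1)\ge b$ and $y\le1$, the sum of the first two terms in \eqref{LF} is at most
$$b\,(g^2+2d-\zeta f^2)-b\eta\,\big((\nu+g)^2+2d-g^2\big),$$
which is nonpositive by Lemma \ref{lH} iv). The third term is nonpositive by Lemma \ref{lH} iii). Moreover $\tau(\tau-m\mu)\le-(1-\zeta)(m-1)\le-(1-\zeta)(mq-1)$. So \eqref{Ndd} and Lemma \ref{lH} iv) give
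$$\frac{\ddot\cN}{2\cN}\le(mq-1)(2mq-4+\zeta)<0 .$$
In both cases we contradict Step 2.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clopen}]
By Lemma \ref{reg}, $\Phi$ depends continuously on $(\al,u)\in\cS$, uniformly for $(t,y;\tau,\sigma)$ in compact sets. So $\cG$ is closed in $\cS$ by Lemma \ref{strict}.

On the plane $\xi_-=1$ we have $\xi_+=\rho$, $z=|x'|$ and $e^\ell=u^{-2/b}=:Q$. By \eqref{F} and Lemma \ref{lH} ii), for the vectors tangent to this plane,
$$\Phi\ge\ddot\ell+(q-\la)^2=\ddot Q/Q .$$
These vectors give all the directions $(\tau,\sigma)$. Hence $\Phi$ is positive at every point where the Hessian of $Q$ in the variables $(\rho,z)$ is positive definite. Since $s=z^2$, Lemma \ref{reg} shows that on $K$
\begin{equation}\label{hess}
Q_{zz}=2Q_s+4sQ_{ss},\qquad Q_{\rho z}=2zQ_{\rho s},\qquad Q_{\rho\rho}=A_1\rho^{\frac\al2-1}+A_2,
\end{equation}
where $Q_s$, $Q_{ss}$, $Q_{\rho s}$, $A_1$, $A_2\in C(K)$ depend continuously on $(\al,u)\in\Sigma$, and $A_1>0$.

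Let $(\al,u)\in\cG$. As $Q_s>0$ on $K$ and $\al<2$, there is $\rho_0>0$ such that the Hessian is positive definite for $0<\rho\le\rho_0$, for all solutions near $(\al,u)$. This takes care of $t\to-\infty$ and, by symmetry, of $t\to+\infty$. On the remaining compact set, positivity persists by continuity. So $\cG$ is open.

Finally let $(\al,u)\in\cS$ tend to $(2,U_2)$, so that $\delta=\|\phi\|_\infty\to0$. On $K$ we have $Q_{\rho\rho}\ge A_1+A_2$. This converges uniformly to the second derivative of $U_2^{-2/b}=c\,(1+\rho^2)^{1/2}$, which is positive. By Lemma \ref{mono} i), $-\phi/\delta$ converges in $C^2(\overline B_1)$ to the positive radial function $\varphi_2$. By \eqref{c2}, uniformly on $K$,
$$-u_s\ge c\delta,\qquad u_{ss}=o(\delta),\qquad u_{\rho s}=O(\delta).$$
Thus $Q_{\rho\rho}\ge c$, $Q_{zz}\ge c\delta$ and $Q_{\rho z}=O(\delta)$. So the Hessian is eventually positive definite for $0<\rho\le1$, and $\Phi>0$.
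\end{proof}

\section{The a priori estimates}\label{s5}
Let
$$\al_n^*=\frac{2(N-n-1)}{n-1}\qquad(\al_1^*=\infty)$$
be the value of $\al$ for which $p_\al$ is the Sobolev exponent $\frac{n+3}{n-1}$ of $\R^{n+1}$. Let $J_n$ be the open interval with endpoints $2$ and $\al^*_n$. It lies to the left of $2$ if $n>\frac N2$, and to the right if $n<\frac N2$. In the second case we simply put $\cG=\cS$.

We first show that in the supercritical case the solutions cannot become small near $t=0$.

\begin{lemma}\label{lower}
Let $n>\frac N2$ and $\al_n^*<\al_0<2$. There is $c>0$ such that $w\ge c$ on $\{|t|\le1\}$ for every $(\al,u)\in\cS$ with $\al\ge\al_0$.
\end{lemma}

\begin{proof}
The constants below depend only on $N$ and $\al_0$, and integrals are on $M$ unless otherwise stated. We claim that
\begin{equation}\label{rev}
\int\big(|\nabla w|^2+\kappa w^2\big)=\int w^{p+1}\le C\int w^2 .
\end{equation}
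The equality follows from \eqref{cyl}. We integrate \eqref{poho} with $Z=t\partial_t+\frac12\nabla_S(y^2)$, for which
$$\nabla Z(\nabla w,\nabla w)=|\nabla w|^2-2y^2|\nabla_Sw|^2,\qquad{\rm div}Z=n+1-Ny^2 .$$
Then we test \eqref{cyl} with $y^2w$. This gives
\begin{align*}
\Big(\frac{n-1}2-\frac{n+1}{p+1}\Big)\int w^{p+1}&=N\int y^2\mathcal E-2\int y^2|\nabla_Sw|^2-\kappa\int w^2\\
&\le\frac N2\int y^2\big(|\nabla w|^2+\kappa w^2\big)\\
&=\frac N2\int y^2w^{p+1}+\frac N2\int(n-Ny^2)w^2 .
\end{align*}
The coefficient on the left has a positive lower bound, because $\al\ge\al_0>\al_n^*$. Since $w$ decreases in $y$, the integral of $w^{p+1}$ on $\{y\ge\frac12\}$ is controlled by the one on $\{\frac14\le y\le\frac12\}$. Hence $\int y^2w^{p+1}\le C\int\chi^2w^{p+1}$, with $\chi=\sin\theta\cos\theta$. In $\{0<\theta<\frac\pi2\}$ the function $-w_\theta$ is a positive solution of $-\Delta+\kappa+W-pw^{p-1}$, with
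$$W=\frac{n-1}{\sin^2\theta}+\frac{N-n-1}{\cos^2\theta}.$$
We apply \eqref{stab} to $(\chi-\delta)_+$ times a cut-off in $t$, and we pass to the limit. As $W\chi^2$ is bounded, we get $\int\chi^2w^{p+1}\le C\int w^2$. This proves \eqref{rev}.

Let $\Omega_k=[k,k+1]\times S^{N-1}$ and $L_k=\int_{\Omega_k}w^p$, for $k\in\mathbb Z$. For every $\delta>0$,
$$\int_{\Omega_k}w^2\le\delta\int_{\Omega_k}|\nabla w|^2+C_\delta\Big(\int_{\Omega_k}w\Big)^2 .$$
Together with \eqref{rev} this gives $\int w^{p+1}\le C\sum_k(\int_{\Omega_k}w)^2$. The spherical mean of $w$ is the convolution of the spherical mean of $w^p$ with $b^{-1}e^{-b|t|/2}$. So $\int_{\Omega_k}w\le C\sum_ie^{-b|k-i|/2}L_i$. By the H\"older and Young inequalities,
$$\sum_kL_k^{1+\frac1p}\le C\int w^{p+1}\le C\sum_kL_k^2\le C\big(\max_kL_k\big)^{1-\frac1p}\sum_kL_k^{1+\frac1p}.$$
By \eqref{wt} the maximum is $L_0$, and so $L_0\ge c$. Since $u$ is the Newtonian potential of $|x|^\al u^p$, we have $u\ge cL_0$ for $|x|\le e$. The lemma follows.
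\end{proof}

\begin{proposition}\label{bound}
Let $n\ne\frac N2$ and let $J\subset J_n\cup\{2\}$ be compact. Then $\|w\|_\infty$ is bounded on $\{(\al,u)\in\cG:\al\in J\}$.
\end{proposition}

\begin{proof}
By monotonicity $\|w\|_\infty=w(0,0)$.

Let $n<\frac N2$, and suppose that $w_j(0,0)\to\infty$ and $\al_j\to\al\in J$. We regard $w_j$ as a function of $(t,\Pi\omega)\in\R^{n+1}$ and rescale it around its maximum point. By \eqref{lap} we obtain a bounded positive solution of $-\Delta V=V^{p_\al}$ in $\R^{n+1}$. For $n=1$ this is impossible, because positive superharmonic functions in the plane are constant. For $n\ge2$ we have $p_\al<\frac{n+3}{n-1}$, and we contradict the Liouville theorem of \cite{GS}.

Let $n>\frac N2$, and put $V(t)=v(t,\sinh t)$ for $0\le t\le\frac12$. We use $\Phi>0$ in the direction $(1,\cosh t)$ and Lemma \ref{lH} ii). We get
$$V''\ge-H(1,V')\ge-m_*(V')^2,$$
so that $P=e^{m_*V}$ is convex. By Lemma \ref{lower}, $P(\frac12)\le C$. Hence
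\begin{equation}\label{up}
P(r)\le P(0)+Cr\qquad\hbox{for }0<r\le\tfrac12 .
\end{equation}
On the other hand, by monotonicity $w^{p-1}\ge e^{-2mV(r)}$ on $\{|t|\le r,\ y\le\sinh r\}$. This set contains a geodesic ball of $M$ of radius $r$, whose first Dirichlet eigenvalue is at most $Cr^{-2}$. As $w$ is a positive solution of \eqref{cyl}, we deduce $e^{-2mV(r)}\le\kappa+Cr^{-2}$, that is
\begin{equation}\label{down}
P(r)\ge c\,r^{m_*/m}.
\end{equation}
The exponent $m_*/m$ is less than $1$, uniformly for $\al\in J$. Fixing $r$ small in \eqref{up} and \eqref{down}, we obtain a uniform positive lower bound for $P(0)=w(0,0)^{-2m_*/b}$.
\end{proof}

\section{The global bifurcation result}\label{s6}
We begin with the local picture at $(2,U_2)$. In the axially symmetric case the existence of the curve below, with $\al'(0)\neq0$, is contained in \cite{JX} for $N\le5$ and in \cite{Le} for all $N$.

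\begin{lemma}\label{local}
Let $n\ne\frac N2$. Near $(2,U_2)$, the nonradial elements of $\Sigma$ are the points with $r\neq0$ of a smooth curve $(\al(r),u(r))$, with $(\al(0),u(0))=(2,U_2)$ and $\al'(0)\neq0$. At these points ${\rm Id}-T_u$ is invertible.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.3]{GGN}, the solutions in $D^{1,2}(\R^N)$ of the equation linearized at $U_2$ are spanned by $(1-|x|^4)\varphi_2$ and by the products of $\varphi_2$ with the homogeneous harmonic polynomials of degree two. The first function is odd under the Kelvin transform. So the kernel of ${\rm Id}-T_u(2,U_2)$ in $E$ is spanned by $Y\varphi_2$. The operator $T_u(2,U_2)$ is compact, and it is symmetric for the scalar product with weight $|x|^2U_2^{p-1}$. Hence its eigenvalue $1$ is algebraically simple. By \eqref{eig}, $Y\varphi_\al\in E$ is an eigenfunction of $T_u(\al,U_\al)$ with eigenvalue $1/\Lambda(\al)$, and $\Lambda'(2)\ne0$. The Crandall--Rabinowitz theorem \cite{CR71} gives the curve, with $u(r)=U_{\al(r)}+rY\varphi_2+O(r^2)$.

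Differentiating $u=T(\al,u)$ twice along the curve and projecting on $Y\varphi_2$, we see that $\al'(0)$ is a nonzero multiple of $\int_{\R^N}|x|^2U_2^{p-2}\varphi_2^3Y^3$. This does not vanish, since the mean value of $Y^3$ on $S^{N-1}$ is
$$\frac{8n(N-n)(2n-N)}{N^3(N+2)(N+4)} .$$
By \cite[Theorem 1.16]{CR73}, the eigenvalue of ${\rm Id}-T_u(\al(r),u(r))$ close to zero is asymptotic to a nonzero multiple of $r\al'(r)$. This gives the invertibility.
\end{proof}

\begin{proposition}\label{global}
Let $n\ne\frac N2$. There is a connected subset of $\cS$ which has $(2,U_2)$ in its closure and on which $\al$ takes every value in $J_n$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the half of the curve of Lemma \ref{local} on which $\al\in J_n$. After shortening it, we have $\Gamma\subset\cG$ by Lemma \ref{mono} iii) and Proposition \ref{clopen}. The set $\cG$ is open in $\Sigma$. By Proposition \ref{bound}, Lemma \ref{compact}, Lemma \ref{mono} ii) and Proposition \ref{clopen}, any sequence in $\cG$ with $\al_j\to\al\in J_n\cup\{2\}$ has a subsequence which converges to a point of $\cG\cup\{(2,U_2)\}$. If $\al=2$, the limit must be $(2,U_2)$, by Lemma \ref{mono} iii). So for $\al_1\in J_n$ close to $2$ the only element of $\cG$ with $\al=\al_1$ is the one on $\Gamma$. By Lemma \ref{local} its Leray--Schauder index is $\pm1$.

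Take any $\al_2\in J_n$, and let $J$ be the closed interval between $\al_1$ and $\al_2$. The set $\cG_J=\cG\cap(J\times E)$ is compact, and it is open in $\Sigma\cap(J\times E)$. Hence it has a bounded open neighbourhood in $J\times E$ whose closure lies in $J\times E_+$ and contains no other fixed point of $T$. The degree of ${\rm Id}-T(\al_1,\cdot)$ on the slice of this neighbourhood is $\pm1$. By the Leray--Schauder continuation theorem \cite{LS}, $\cG_J$ contains a connected set which meets both $\{\al=\al_1\}$ and $\{\al=\al_2\}$. This set meets $\Gamma$. So the connected component of $\cG$ which contains $\Gamma$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branch}]
We apply Proposition \ref{global} twice to $\R^h\times\R^{N-h}$, first with $x'\in\R^{N-h}$ and then with $x'\in\R^h$. We obtain two connected sets of nonradial solutions, which cover $(\al^*_{N-h},2)$ and $(2,\al^*_h)$. Their union with the point $(2,U_2)$ is connected, and $(\al^*_{N-h},\al_h^*)$ is the interval \eqref{range}. The position of the maxima follows from $u_s<0$ and Lemma \ref{mono} iii).
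\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\al\ne2$ we use Theorem \ref{branch} with $h=1$. For $\al=2$ we use Theorem \ref{rigid} with $n=N-1>\frac N2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mult}]
Condition \eqref{range} is equivalent to $h-1<\frac{(N-2)\min\{\al,2\}}{2+\al}$, which implies $h<\frac N2$. For the corresponding solution $u_s(0)\ne0$. So $D^2u(0)$ has exactly two eigenvalues, with multiplicities $h$ and $N-h$. These multiplicities are unchanged by rotations and dilations.
\end{proof}

\appendix
\section{Appendix. Elementary properties of the function $H$}

\begin{proof}[Proof of Lemma \ref{lH}]
Recall that $0<\eps<\frac25$ and $m=1+\frac52\eps$. We have $g'=\zeta f'$, and so
\begin{equation}\label{ap}
a'=(1-\zeta)f'=\eps(1-\zeta)(1+2\eps\zeta).
\end{equation}
Thus $a$ is increasing and concave on $[0,1]$, with $a(0)=0$ and $a'\le\eps$.

\smallskip
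i) For fixed $\tau$, the first relation in \eqref{param} gives
$$\frac{\partial q}{\partial\la}=\beta:=1-a-2(1-\zeta)^2f'\ge1-\eps\zeta-2\eps(1-\zeta)>\frac15 .$$
So $\la\mapsto q$ is an odd increasing bijection of $\{|\la|>|\tau|\}$ onto $\{|q|>|\tau|\}$. By the implicit function theorem $\la$ and $\mu$ are smooth in $(\al,\tau,q)$ for $|q|>|\tau|$, and they match continuously with $\la=q$, $\mu=\tau$ on $|q|=|\tau|$. By \eqref{ap},
$$q\,{\rm d}\la-\la\,{\rm d}q=\la^2a'\,{\rm d}\zeta=\tau^2f'\,{\rm d}\zeta=\tau\,{\rm d}\mu-\mu\,{\rm d}\tau .$$
Hence ${\rm d}H=2\la\,{\rm d}q-2\mu\,{\rm d}\tau$. Parity and homogeneity are clear.

\smallskip
ii) The function $H-q^2+\tau^2$ vanishes for $|q|\le|\tau|$. For $q>|\tau|$ its $q$-derivative is $2(\la-q)$, and $0\le\la-q\le4(q-|\tau|)$ because $\frac15<\beta\le1$. This proves the first claim. The second follows from $H(\tau,0)\le0$ and $|H_q|=2|\la|\le2m_*|q|$. Finally
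\begin{equation}\label{ratio}
\frac m{m_*}=\Big(1+\frac52\eps\Big)\Big(1-\frac\eps2-\frac{\eps^2}3\Big)=1+2\eps-\frac{19}{12}\eps^2-\frac56\eps^3
\end{equation}
increases strictly from $1$ to $\frac{112}{75}<\frac32$ as $\eps$ goes from $0$ to $\frac25$.

\smallskip
iii) By homogeneity we may assume that $\la=1$ at the given point, so that $\tau^2=1-\zeta$. Let $\partial$ be the derivative in the direction $(\partial\tau,\partial q)=(1,\mu)$, and let $\chi=1-\tau\,\partial\la$. Then $\partial\zeta=-2\tau\chi$, and \eqref{param} gives
$$\tau(1+f)=\partial q=(1-a)\,\partial\la+2\tau^3f'\chi,\qquad\partial\mu=1+f-2\tau^2f'\chi .$$
Multiplying the first relation by $\tau$, we find $\beta\chi=1-a-\tau^2(1+f)=H$. So $\chi>0$ by ii). Moreover
$$\tfrac12D^2H[(1,\mu)]=\mu\,\partial\la-\partial\mu=\chi\,(2\tau^2f'-1-f).$$
Therefore
\begin{align*}
\tfrac12D^2H[(1,\mu)]+H&=\chi\,\big(2\zeta(1-\zeta)f'-f-a\big)\\
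&=-\chi\Big[\Big(\frac32\eps-2\eps^2\Big)\zeta^2+\frac{10}3\eps^2\zeta^3\Big]\le0 .
\end{align*}

iv) We have
$$2d=\tfrac23\eps^2\zeta^3,\qquad g^2\le\eps^2\zeta^3\big(\tfrac12+\tfrac23\eps\zeta\big)^2,\qquad\zeta f^2=\eps^2\zeta^3(1+\eps\zeta)^2 .$$
The first inequality follows from $(\frac12+\frac4{15})^2<\frac23$. The second follows from $(\frac12+\frac23r)^2+\frac23\le(1+r)^2$ for $r\ge0$. Finally $m(1-a)$ is decreasing and convex in $\zeta$. It equals $m<2$ at $\zeta=0$, and by \eqref{ratio} it lies in $(1,\frac32)$ at $\zeta=1$. Hence $1<m(1-a)<2-\frac\zeta2$ on $[0,1]$.
\end{proof}

\begin{thebibliography}{GGN}
\bibitem[BCG]{BCG} D. Bonheure, J.-B. Casteras, F. Gladiali, Bifurcation analysis of the Hardy--Sobolev equation, J. Differential Equations 296 (2021), 759--798.
\bibitem[CF]{CF} L. Caffarelli, A. Friedman, Convexity of solutions of semilinear elliptic equations, Duke Math. J. 52 (1985), 431--456.
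\bibitem[CGS]{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.
\bibitem[CW]{CW} F. Catrina, Z.-Q. Wang, On the Caffarelli--Kohn--Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions, Comm. Pure Appl. Math. 54 (2001), 229--258.
\bibitem[CC]{CC} K. S. Chou, C. W. Chu, On the best constant for a weighted Sobolev--Hardy inequality, J. London Math. Soc. 48 (1993), 137--151.
\bibitem[CR1]{CR71} M. G. Crandall, P. H. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal. 8 (1971), 321--340.
\bibitem[CR2]{CR73} M. G. Crandall, P. H. Rabinowitz, Bifurcation, perturbation of simple eigenvalues and linearized stability, Arch. Rational Mech. Anal. 52 (1973), 161--180.
\bibitem[GMS]{GMS} M. Gallo, S. Mosconi, M. Squassina, Power law convergence and concavity for the logarithmic Schr\"odinger equation, arXiv:2411.01614.
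\bibitem[GS]{GS} B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.
\bibitem[GG]{GG} F. Gladiali, M. Grossi, The H\'enon equation beyond the critical Sobolev exponent, arXiv:2610.39976.
\bibitem[GGN]{GGN} F. Gladiali, M. Grossi, S. L. N. Neves, Nonradial solutions for the H\'enon equation in $\R^N$, Adv. Math. 249 (2013), 1--36; arXiv:1301.3490.
\bibitem[JX]{JX} Jiang and Xiong, preprint (2026); the result is quoted here from \cite{Le}.
\bibitem[KL]{KL} N. Korevaar, J. Lewis, Convex solutions of certain elliptic equations have constant rank Hessians, Arch. Rational Mech. Anal. 97 (1987), 19--32.
\bibitem[Le]{Le} P. Le, Nonradial entire solutions of the critical H\'enon equation for every $\al>2$, arXiv:2611.02420.
\bibitem[LS]{LS} J. Leray, J. Schauder, Topologie et \'equations fonctionnelles, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.
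\bibitem[PS]{PS} F. Pacella, P. N. Srikanth, A reduction method for semilinear elliptic equations and solutions concentrating on spheres, J. Funct. Anal. 266 (2014), 6456--6472.
\bibitem[W]{W} H. Whitney, Differentiable even functions, Duke Math. J. 10 (1943), 159--160.
\end{thebibliography}
\end{document}
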